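# Hyperscaling inequalities and Ising Spin Glasses: bounds on the Binder cumulant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperscaling predicts that the normalized Binder cumulant $L^Dg$ diverges in the thermodynamic limit with the exponent $\lambda=D\nu$. In ferromagnets a larger value is excluded by correlation inequalities which are not available for frustrated interactions. For Ising spin glasses in dimension three, Lundow and Campbell reported values of $\lambda/\nu$ between $3.7$ and $4.5$, and interpreted them as a breakdown of hyperscaling. We prove that in any Ising spin glass, at all sizes and temperatures, $L^Dg\le 18\,\xi_{2D}^{2D}/\chi$, where $\chi$ is the spin glass susceptibility and $\xi_{2D}$ is the two-point correlation length of order $2D$. With ordinary scaling of the two-point function and the published value of $\eta$, this gives $\lambda/\nu\le 3.610(4)$ in dimension three, so the reported values cannot be critical exponents. A second inequality gives the full hyperscaling bound $\lambda\le D\nu$ in every dimension, unless the Binder cumulant of a block of one correlation volume diverges to minus infinity. Solvable models show that neither exponent bound can be improved for general translation invariant disorder.

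## I. Introduction

The critical behavior of Edwards-Anderson Ising Spin Glasses (ISGs) is known mainly from simulations and series expansions. In ferromagnets such estimates can be checked against rigorous inequalities between exponents. Few checks of this kind exist for ISGs, because frustration removes the correlation inequalities on which the proofs rest.

The Binder cumulant $g$ [1] is a case in point. In the thermodynamic limit (ThL) regime, where the size $L$ greatly exceeds the correlation length $\xi$, hyperscaling predicts $L^Dg\sim\xi^D$. Lundow and Campbell [2] observed much faster growth in dimension 3 ISGs and proposed $L^3g\sim\xi^{D_{\rm eff}}$, with $D_{\rm eff}$ between about $4$ and $4.5$. Their later analysis [3] gave $3.7$ to $3.8$. The simulations cover a restricted range of temperature, and the question is whether this growth can continue up to criticality.

Here we will bound $L^Dg$ in terms of the two-point function alone, Eq. (13), and in terms of the fluctuations within one correlation volume, Eq. (16). Both inequalities hold at every finite size, with no assumption on the decay of correlations. We then test them on solvable models and apply them to the published ISG exponents.

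## II. Scaling

The spins $S_x=\pm1$ lie on a periodic hypercubic lattice of $N=L^D$ sites, with $\mathcal H=-\sum J_{xy}S_xS_y$. We write $\langle\cdots\rangle$ for the thermal average at inverse temperature $\beta$ and $[\cdots]$ for the disorder average. The only property of the disorder which we use is that its distribution is translation invariant.

For two copies $A$, $B$ of one sample let $q_x=S^A_xS^B_x$ and $Q=\sum_xq_x$. The copies are independent, so

$$\langle q_{x_1}\cdots q_{x_k}\rangle=\langle S_{x_1}\cdots S_{x_k}\rangle^2. \tag{1}$$

The correlation matrix of a sample is $m_{xy}=\langle S_xS_y\rangle$. The two-point function and the susceptibility are

$$G(x)=[m_{0x}^2],\qquad \chi=\frac{[\langle Q^2\rangle]}{N}=\sum_xG(x). \tag{2}$$

With $N\chi_4=[\langle Q^4\rangle]-3[\langle Q^2\rangle]^2$, the Binder cumulant and its normalized form are

$$g=\frac12\left(3-\frac{[\langle Q^4\rangle]}{[\langle Q^2\rangle]^2}\right),\qquad L^Dg=-\frac{\chi_4}{2\chi^2}. \tag{3}$$

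Let $|x|$ be the periodic distance from the origin in the maximum norm, and put $r(x)=2|x|+1$. For every $R>0$,

$$\#\{x: r(x)\le R\}\le R^D. \tag{4}$$

The correlation length of order $p$ is

$$\xi_p=\Big(\chi^{-1}\sum_x r(x)^pG(x)\Big)^{1/p}. \tag{5}$$

In the ThL, $\xi_2$ lies within constant factors of $1+\xi$, where $\xi$ is the usual second-moment length.

Exponents are defined by taking $L\to\infty$ first and then $\tau=1-(\beta/\beta_c)^2\to0$. When discussing them we suppose that $\chi=\tau^{-\gamma+o(1)}$ and $\xi_p=\tau^{-\nu_p+o(1)}$, with $\nu=\nu_2>0$. For four-point quantities upper limits suffice. Thus

$$\lambda=\inf\Big\{\lambda':\ \limsup_{L\to\infty}L^Dg\le\tau^{-\lambda'}\ \text{for all small }\tau\Big\},\qquad D_{\rm eff}=\lambda/\nu. \tag{6}$$

By *two-point scaling* we mean that $\nu_p=\nu$ for $p\ge2$. This follows from the standard scaling form for $G(x)$ with an exponential cutoff at distance $\xi$. It is not a hyperscaling assumption: it holds, for instance, for the mean field correlation function in any dimension. We use it only to convert inequalities into statements about $\nu$.

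## III. Hyperscaling

The gap exponent $\Delta$ is defined by $-\chi_4\sim\tau^{-\gamma-2\Delta}$, so that $\lambda=2\Delta-\gamma$. The hyperscaling rule is

$$\lambda=D\nu,\qquad\text{or}\qquad 2\Delta=D\nu+\gamma. \tag{7}$$

For ferromagnets one half of Eq. (7) is a theorem, going back to Glimm and Jaffe [4] and to Schrader [5]. Schrader's form is $2\Delta-\gamma\le p\nu_p$ for every $p>D$. The breakdown above the upper critical dimension has $\lambda<D\nu$ and respects this inequality.

The breakdown proposed in Refs. [2,3] has the opposite sign. It was motivated by Schwartz's argument [6] that quenched randomness can invalidate hyperscaling. Hasenbusch, Pelissetto and Vicari [7], on the other hand, analyzed the quartic couplings of the 3D ISG within standard hyperscaling. We know of no earlier rigorous bound on $\lambda$ for ISGs in terms of two-point exponents.

Only the short-distance half of the ferromagnetic argument carries over. Write $\chi_4=\sum_{x,y,z}u(x,y,z)$, where

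$$u=[\langle S_0S_xS_yS_z\rangle^2]-G(x)G(z-y)-G(y)G(z-x)-G(z)G(y-x).$$

The first term is nonnegative. By Eq. (4), each of the three products sums to at most $R^D\chi^2$ over the region $r(x),r(y),r(z)\le R$. Hence

$$L^Dg\le\frac32R^D+\frac1{2\chi^2}\sum_{\max\{r(x),r(y),r(z)\}>R}|u(x,y,z)|. \tag{8}$$

If $|u|$ is bounded by a constant times an exponential decaying on the scale $\xi$, then taking $R$ of order $\xi\ln\xi$ gives $\lambda\le D\nu$. In a ferromagnet the second Griffiths inequality supplies the necessary control of the distant terms.

In an ISG, to assume such decay would be to assume the point at issue. Ref. [2] scales the Binder data with the variable $L^{0.7}/\xi$, which amounts to giving the four-point function a second length of order $\xi^{1.4}$. The bounds below allow for any such length.

## IV. Ring bound and two-point bound

For a given sample define

$$T_2={\rm tr}\,m^2=\langle Q^2\rangle,\qquad T_4={\rm tr}\,m^4=\sum_{x_1,\dots,x_4}m_{12}m_{23}m_{34}m_{41}, \tag{9}$$

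where the subscript $i$ stands for $x_i$. The trace $T_4$ is the thermal average of a ring of four replica overlaps, as used in eigenvalue studies of ISGs [8].

By Eq. (1), $\langle Q^4\rangle$ is the squared norm of the tensor $M_{1234}=\langle S_1S_2S_3S_4\rangle$. We compare $M$ with the Wick tensor of the same sample,

$$W_{1234}=m_{12}m_{34}+m_{13}m_{24}+m_{14}m_{23}.$$

This adapts the moment tensor argument behind the Welch and Sidelnikov bounds [9], in which the comparison tensor is isotropic.

Let $(\cdot\,,\cdot)$ be the scalar product obtained by summing over all four sites, distinct or not. In $(W,W)$ the three diagonal terms each give $T_2^2$ and the six cross terms each give $T_4$, so

$$(W,W)=3T_2^2+6T_4.$$

Put $Y=\sum_{x,y}m_{xy}S_xS_y$, whose thermal average is $T_2$. As $M$ is symmetric in its indices,

$$(M,W)=3\langle Y^2\rangle=3T_2^2+3\langle(Y-T_2)^2\rangle.$$

With $U=M-W$ we have $(M,M)=(U,U)+2(M,W)-(W,W)$, which is the identity

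$$\langle Q^4\rangle-3\langle Q^2\rangle^2=(U,U)+6\langle(Y-T_2)^2\rangle-6T_4. \tag{10}$$

As a check, independent spins have $(U,U)=4N$, constant $Y$ and $T_4=N$, giving the correct value $-2N$.

The first two terms on the right are nonnegative, and $[\langle Q^2\rangle^2]\ge[\langle Q^2\rangle]^2$. Averaging over samples therefore gives $-N\chi_4\le6[T_4]$, which is the *ring bound*

$$L^Dg\le\frac{3[T_4]}{N\chi^2}. \tag{11}$$

Long-range correlations between distant pairs of spins, whether thermal or due to the disorder, enter only through squares and variances. This is why no knowledge of their range is needed.

We next show that in every sample

$$T_4\le6\sum_{x,y}r(x-y)^{2D}m_{xy}^2. \tag{12}$$

Each term of $T_4$ is a closed path with four links. Call the two links with the largest $r$ long and the other two short, resolving ties by position in the path. Since $|m_{xy}|\le1$, the modulus of the term is at most the product of $|m|$ over the two long links. This in turn is at most half the sum of $m^2$ over those links.

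Now fix a position in the path (4 choices) and the ordered ends $(x,y)$ of the link at that position, and count the paths in which this link is long. There are 3 choices for the positions of the short links. Any three links connect all four corners, so the path is determined by $(x,y)$ and the displacements along the two short links. Each displacement has $r\le r(x-y)$, which by Eq. (4) leaves at most $r(x-y)^{2D}$ possibilities. The total coefficient of $m_{xy}^2$ is thus at most $\frac12\cdot4\cdot3\,r(x-y)^{2D}$, proving Eq. (12).

Averaging Eq. (12) gives $[T_4]\le6N\chi\,\xi_{2D}^{2D}$. With Eq. (11) we obtain the *two-point bound*, valid for every $D$, $L$ and $\beta$:

$$\boxed{\,L^Dg\le 18\,\frac{\xi_{2D}^{\,2D}}{\chi}\,} \tag{13}$$

In terms of exponents,

$$\lambda\le2D\nu_{2D}-\gamma,\qquad\text{or}\qquad\Delta\le D\nu_{2D}. \tag{14}$$

The only geometrical input was Eq. (4). The result therefore holds on any Bravais lattice, with distances measured in primitive coordinates.

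## V. Block bound

Under two-point scaling, Eq. (14) exceeds the hyperscaling value by $D\nu-\gamma$. We now show that any excess has to come from sample-to-sample fluctuations within one correlation volume.

For an integer $1\le\ell\le L$, let $B_z=z+\{0,\dots,\ell-1\}^D$ be a block of $v=\ell^D$ sites inside the sample, and let $Q_z=\sum_{x\in B_z}q_x$. Define

$$K_{zz'}=\langle Q_zQ_{z'}\rangle=\sum_{x\in B_z,\;y\in B_{z'}}m_{xy}^2,\qquad \rho_s(\ell)=\left(\frac{[K^s]}{[K]^s}\right)^{1/(s-1)}, \tag{15}$$

where $K=K_{00}$. Then $\rho_2-1$ is the relative variance of the block susceptibility, the usual measure of lack of self-averaging [10].

Let $s>2$ and $a=(s-2)/(s-1)$, and choose $p$ so large that $\kappa=pa/(3-a)$ exceeds $D$. The *block bound* states that for every $\beta$, $L$ and $\ell$,

$$\boxed{\,L^Dg\le 6\left(\frac{\kappa}{\kappa-D}\right)^3\rho_s(\ell)\,\frac{(\xi_p+2\ell)^{3D}}{\ell^{2D}}\,} \tag{16}$$

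The proof has three steps.

First we coarse-grain the ring. Let $\Pi_z$ be the diagonal projector on $B_z$, so that $\sum_z\Pi_z$ is $v$ times the identity. Insert this sum four times in ${\rm tr}\,m^4$. The matrix $\Pi_zm\Pi_{z'}$ has Frobenius norm $K_{zz'}^{1/2}$, and the trace of a product of four matrices is at most the product of their Frobenius norms. Hence

$$T_4\le v^{-4}\sum_{z_1,\dots,z_4}\left(K_{z_1z_2}K_{z_2z_3}K_{z_3z_4}K_{z_4z_1}\right)^{1/2}.$$

By Hölder's inequality, the disorder average of each term is at most $\prod_if(z_{i+1}-z_i)$, where $z_5=z_1$ and $f(z)=[K_{0z}^2]^{1/4}$. The function $f$ is even, so these products sum to $N\|f*f\|_2^2$. Young's convolution inequality $\|f*f\|_2\le\|f\|_{4/3}^2$ and Eq. (11) give

$$L^Dg\le\frac{3}{v^4\chi^2}\Big(\sum_z[K_{0z}^2]^{1/3}\Big)^3. \tag{17}$$

Second we separate the decay of $K_{0z}$ from its fluctuations. We have $[K_{0z}]=\sum_{y,y'\in B_0}G(z+y'-y)$. Thus $P(z)=[K_{0z}]/(v^2\chi)$ is the probability distribution of $x+y-y'$, where $x$ has distribution $G/\chi$ and $y,y'$ are uniform in $B_0$, all three being independent. Since $r(x+y-y')\le r(x)+2\ell$, Minkowski's inequality gives

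$$\sum_zP(z)\,r(z)^p\le R^p,\qquad R=\xi_p+2\ell.$$

The Cauchy-Schwarz inequality gives $K_{0z}^2\le K_{00}K_{zz}$, and so $[K_{0z}^s]\le[K^s]$. Also $[K]\le v\chi$. As $a+s(1-a)=2$, Hölder's inequality yields

$$[K_{0z}^2]\le[K_{0z}]^a[K^s]^{1-a}=[K_{0z}]^a\rho_s[K]^{2-a}\le\rho_s\,v^{2+a}\chi^2P(z)^a. \tag{18}$$

Third we sum over $z$. Let $h(z)=\max\{1,(r(z)/R)^p\}$, so that $\sum_zPh\le2$. By Eq. (4),

$$\sum_zh^{-a/(3-a)}=\int_0^1\#\{z:(R/r(z))^\kappa>t\}\,dt\le\int_0^1R^Dt^{-D/\kappa}dt=\frac{\kappa R^D}{\kappa-D}.$$

Hölder's inequality applied to $P^{a/3}=(Ph)^{a/3}h^{-a/3}$ then gives

$$\Big(\sum_zP^{a/3}\Big)^3\le2^a\left(\frac{\kappa R^D}{\kappa-D}\right)^{3-a}. \tag{19}$$

Inserting Eqs. (18) and (19) in Eq. (17), and using $a<1$ and $v\le R^D$, proves Eq. (16).

Now take $\ell=\lceil\xi_2\rceil$ in the ThL, with $s=3$ and some $p>5D$. If $\rho_3(\ell)$ and $\xi_p/\xi_2$ stay bounded as $\tau\to0$, then

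$$L^Dg\le{\rm const}\cdot\xi_2^D. \tag{20}$$

This is the ISG counterpart of the Glimm-Jaffe bound on the renormalized coupling.

For the exponents the variance is enough. Since $v\le K\le v^2$ we have $K\le v[K]$, and therefore $\rho_s\le\rho_2^{1/(s-1)}v^a\le\rho_2v^a$. Define

$$\zeta=\limsup_{\tau\to0}\frac{\ln\rho_2(\ell)}{\ln\ell}.$$

Under two-point scaling, Eq. (16) gives $\lambda\le(D+\zeta+aD)\nu$. Letting $s$ decrease to $2$, so that $a\to0$,

$$\lambda\le(D+\zeta)\nu. \tag{21}$$

Finally let $g_\ell$ be the Binder cumulant of the block, defined by Eq. (3) with $Q_0$ in place of $Q$. From $K^2\le\langle Q_0^4\rangle$,

$$\rho_2(\ell)\le3-2g_\ell. \tag{22}$$

*Under two-point scaling, therefore, $\lambda\le D\nu$ whenever $g_\ell$ is bounded below.* If $D_{\rm eff}>D$, the Binder cumulant of one correlation volume must satisfy $g_\ell\le-\xi^{D_{\rm eff}-D-o(1)}$ along a sequence of temperatures tending to criticality.

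## VI. Rigid cluster models

We first apply the bounds to models where everything can be calculated. Place cubes of side $b$ and volume $V=b^D$ in a periodic array of period $n\ge b$, with $L$ a large multiple of $n$. Shift the array by a uniformly random lattice vector, which makes the disorder translation invariant. The cubes cover a fraction $\phi=(b/n)^D$ of the sites. Put random bonds $J=\pm1$ on a spanning tree of each cube, set all other bonds to zero, and let $\beta\to\infty$.

The overlap $q_x$ is then constant on each cube. The cubes and the remaining sites carry independent random signs, so

$$\chi=1-\phi+\phi V,\qquad L^Dg=\frac{1-\phi+\phi V^3}{\chi^2}. \tag{23}$$

Within a cube $r\le2b$, and hence $\chi\,\xi_{2D}^{2D}\le1-\phi+4^D\phi V^3$. It follows that $L^Dg\ge4^{-D}\xi_{2D}^{2D}/\chi$. Equation (13) is thus attained up to a constant for all $b$ and $n$.

Let $b\to\infty$ with $\phi\asymp b^{-\zeta}$ and $0\le\zeta<D$, where $\asymp$ denotes equality up to constant factors. Then $\xi_p\asymp b$ for every $p$, and $L^Dg\asymp b^{D+\zeta}$. A block of side $\ell\asymp b$ meets a cube with probability of order $\phi$. It has $K\asymp V^2$ with probability of the same order, and $K=v$ if it meets no cube. Thus $\rho_2\asymp b^\zeta$, and Eq. (21) is also attained.

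The order $2D$ in Eq. (13) cannot be lowered either. For $0<p<2D$ and $\phi\asymp b^{-D-p}$, both $\chi$ and $\xi_p$ stay bounded while $L^Dg\asymp b^{2D-p}$ diverges.

These examples exceed hyperscaling because their rare clusters are evenly spaced. Suppose instead that the lattice is tiled by cubes, each of which is made rigid independently with probability $\phi$. Adding the cumulants of the cubes gives

$$L^Dg=\frac V2\left(3-\frac{\phi V^4+(1-\phi)(3V^2-2V)}{\left(\phi V^2+(1-\phi)V\right)^2}\right). \tag{24}$$

For $1/V\ll\phi\ll1$ this is close to $-V/(2\phi)$. In this model independent rare regions do violate hyperscaling, but they make the Binder cumulant negative, whereas the measured ISG cumulants are positive.

## VII. Ising spin glasses

We now compare Eq. (14) with the ISG data. If $\nu_6=\nu$, then in dimension 3

$$\lambda\le6\nu-\gamma,\qquad D_{\rm eff}\le4+\eta, \tag{25}$$

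where $\gamma/\nu=2-\eta$. The right-hand sides contain only two-point exponents, whose estimates do not rely on Eq. (7). Table I shows the resulting bounds.

**Table I.** Upper bounds from Eq. (25) and the reported exponents. Errors are propagated as if independent.

| Model and two-point exponents | Bound on $\lambda$ | $\lambda$ in Ref. [2] | Bound on $D_{\rm eff}$ | $D_{\rm eff}$ in Ref. [3] |
|---|---|---|---|---|
| Bimodal, $\nu=2.562(42)$, $\eta=-0.3900(36)$ [11] | 9.25(15) | 10.3–10.5 | 3.610(4) | 3.8 |
| Bimodal, $\nu=2.45(15)$, $\eta=-0.375(10)$ [7] | 8.9(5) | 10.3–10.5 | 3.625(10) | 3.8 |
| Bimodal, $\nu=2.45(10)$, $\gamma=6.15(10)$ [2] | 8.55(61) | 10.3–10.5 | 3.49(11) | 3.8 |
| Gaussian, $\nu=2.44(9)$, $\eta=-0.37(5)$ [12] | 8.86(35) | 9.5–10.0 | 3.63(5) | 3.7 |

Every reported value lies above the corresponding bound, including the bound computed from the two-point exponents of Ref. [2] itself. The margin is narrower for the Gaussian model, and the reported slopes are quoted without errors.

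The assumption $\nu_6=\nu$ offers no way to keep the picture of Ref. [2], in which the two-point function scales normally. By Eq. (14), $\lambda=10.3$ and $\gamma=6.15$ would require $\nu_6\ge2.74$, so the two-point function would itself have to contain a second, faster diverging length.

The bounds constrain the asymptotic exponent and do not call the measured values into question. Two simple calculations suggest, though they do not prove, that the observed slopes reflect a crossover.

The first concerns high temperature. A single bond has $[\langle q_1q_2\rangle]=w=[\tanh^2\beta J]$. The second and fourth cumulants of $q_1+q_2$ are then $2+2w$ and $-4-16w-12w^2$. Summing over bonds to first order gives $\chi=1+2Dw+\cdots$ and $\chi_4=-2-16Dw+\cdots$. For $[J^2]=1$,

$$L^Dg=1+4D\beta^2+O(\beta^4),\qquad-\left.\frac{\partial\ln(L^Dg)}{\partial\ln\tau}\right|_{\tau=1}=4D\beta_c^2. \tag{26}$$

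With the 3D bimodal value $\beta_c=0.9075$ [11], the effective exponent is already $9.88$ at infinite temperature. The ThL data of Ref. [2] stop at $\tau\approx0.5$.

The second concerns the amplitude. In Ref. [2] a fit with $\lambda=3\nu$ was set aside because it needed a critical amplitude near $25$ and unusual correction terms. With the correlation length amplitude fitted there, this corresponds to $L^3g/\xi^3\approx22$. The ferromagnet fits of the same paper give about $12$ for this ratio. Equation (23) with $\phi=1$ and $\xi^2\simeq b^2/12$ gives $12^{3/2}\approx42$. The amplitude required by hyperscaling is therefore of an ordinary size.

In dimension 4, where $\eta\approx-0.3$ [13], Eq. (14) gives only $D_{\rm eff}\lesssim5.7$. It does not exclude the value $4.5$ reported in Ref. [3]. By Eqs. (21) and (22), however, that value would require the block Binder cumulant to fall at least as fast as about $-\xi^{1/2}$ along some sequence of temperatures.

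We have not proved that $\rho_2$ is bounded in Edwards-Anderson models. Its analog for a whole periodic 3D sample at $\xi/L=0.63$ has been measured, and extrapolates to $1.148(1)$ [7]. This supports $\zeta=0$, although a block inside a large sample is a different geometry. The block quantity itself can be measured with four replicas.

## VIII. Conclusion

In every Ising spin glass, at all sizes and temperatures, the normalized Binder cumulant is bounded by a moment of the two-point function. The resulting inequality $\Delta\le D\nu_{2D}$ needs no correlation inequality and no assumption on the range of the four-point function. Given two-point scaling and the published two-point exponents, it excludes as asymptotic values the hyperscaling violation exponents reported in dimension 3.

In any dimension, two-point scaling and a block Binder cumulant which is bounded below together give $2\Delta\le D\nu+\gamma$, as in ferromagnets. Under these conditions hyperscaling can fail only in the direction $\lambda<D\nu$, as it does above the upper critical dimension. The reverse inequality is not established here. The cluster models show that any proof of $\lambda\le D\nu$ without the block condition must use more about the disorder than its translation invariance.

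## References

[1] K. Binder, Z. Phys. B **43**, 119 (1981).

[2] P. H. Lundow and I. A. Campbell, Physica A **492**, 1838 (2018); arXiv:1706.04586.

[3] P. H. Lundow and I. A. Campbell, *Hyperscaling violation in Ising Spin Glasses*, arXiv:1805.05478.

[4] J. Glimm and A. Jaffe, Ann. Inst. H. Poincaré A **22**, 97 (1975).

[5] R. Schrader, Phys. Rev. B **14**, 172 (1976).

[6] M. Schwartz, Europhys. Lett. **15**, 777 (1991).

[7] M. Hasenbusch, A. Pelissetto and E. Vicari, Phys. Rev. B **78**, 214205 (2008).

[8] L. Correale, E. Marinari and V. Martín-Mayor, arXiv:cond-mat/0207460.

[9] L. R. Welch, IEEE Trans. Inf. Theory **20**, 397 (1974); V. M. Sidelnikov, Math. USSR Sbornik **24**, 147 (1974). For the moment tensor formulation see Y. S. Tan, arXiv:1612.06343.

[10] A. Aharony and A. B. Harris, Phys. Rev. Lett. **77**, 3700 (1996).

[11] M. Baity-Jesi *et al.* (Janus Collaboration), Phys. Rev. B **88**, 224416 (2013); arXiv:1310.2910.

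[12] H. G. Katzgraber, M. Körner and A. P. Young, Phys. Rev. B **73**, 224432 (2006).

[13] T. Jörg and H. G. Katzgraber, Phys. Rev. B **77**, 214426 (2008).
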